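# A short proof of the Grecchi–Martinez theorem on the cubic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grecchi and Martinez proved that the eigenvalues of $-d^2/dx^2+x^2+i\sqrt\beta\,x^3$ are simple, are holomorphic in the cut $\beta$-plane, and are the Padé sums of their perturbation series. We give a short proof that uses no counting of nodes, no semiclassical analysis, and no information on the cut. It rests on a stronger fact: no two eigenvalues have the same real part.

## 1. Introduction

Let $\Omega=\mathbb C\setminus(-\infty,0]$. For $\beta\in\Omega$, with principal powers, let
$$H(\beta)=-\frac{d^2}{dx^2}+V(x),\qquad V(x)=x^2+i\sqrt\beta\,x^3,$$
on the domain $\{u\in H^2(\mathbb R):x^3u\in L^2(\mathbb R)\}$. Let $H(0)$ be the harmonic oscillator. Write $2n+1+\sum_{k\ge1}e_{n,k}\beta^k$ for the Rayleigh–Schrödinger series of its level $E_n(0)=2n+1$.

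**Theorem.**

**(a)** *For every $\beta\in\Omega$, the spectrum of $H(\beta)$ is an infinite sequence of algebraically simple eigenvalues, which can be numbered so that*
$$\operatorname{Re}E_0(\beta)<\operatorname{Re}E_1(\beta)<\operatorname{Re}E_2(\beta)<\cdots.\tag{1}$$
*Each $E_n$ is holomorphic on $\Omega$, is real for $\beta>0$, and tends to $2n+1$ as $\beta\downarrow0$.*

**(b)** *There is a positive measure $\mu_n$ on $[0,\infty)$, determined by its moments, such that*
$$F_n(\beta):=\frac{E_n(\beta)-E_n(0)}{\beta}=\int\frac{d\mu_n(t)}{1+\beta t},\qquad \int t^k\,d\mu_n=(-1)^ke_{n,k+1}.$$

**(c)** *For each $j$ there are unique polynomials $P_{n,j},Q_{n,j}$ of degree $j$ with $Q_{n,j}(0)=1$ and $P_{n,j}/Q_{n,j}=\sum_{k=0}^{2j}e_{n,k+1}\beta^k+O(\beta^{2j+1})$. Locally uniformly on $\Omega$,*
$$E_n(\beta)=E_n(0)+\beta\lim_{j\to\infty}\frac{P_{n,j}(\beta)}{Q_{n,j}(\beta)}.$$
*The $[j-1/j]$ Padé approximants of $F_n$ also converge to $F_n$.*

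This contains the main theorem of Grecchi and Martinez [GM, Theorem 2.1]. (The Padé condition displayed in the arXiv version of that theorem has a shifted index. We use the condition from its proof, [GM, §8]. The displayed one defines $\beta$ times the $[j-1/j]$ approximant, which (c) also covers.)

**Earlier work.** For $\beta>0$, reality of the spectrum is due to Shin [Sh2], following Dorey, Dunning and Tateo [DDT]. Simplicity for $\beta>0$ is due to Trinh [T]. Giordanelli and Graf [GG] gave an expository proof for the potential $ix^3$. Ramond [R] recently treated $ix^{2m+1}$, and $i(x^3+\alpha x)$ for real $\alpha>-2.4364$. All these results concern PT-symmetric operators.

The Stieltjes property was suggested numerically by Bender and Weniger [BW]. It was studied in [GMM], without complete control of non-perturbative eigenvalues. To my knowledge, [GM] is the only previous proof of the full theorem for complex $\beta$.

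**What is new.** The ordering (1) for complex $\beta$ appears to be new. It leads to the following simplifications.

| Step | In [GM] | Here |
|---|---|---|
| Simplicity | Continue each eigenvalue to $\beta=0$ and compare numbers of nodes | Lemma 2, at fixed $\beta$ |
| No eigenvalue escapes to infinity | Zero-free regions, Stokes geometry, WKB count of nodes | The ordering (1) and Radó's theorem |
| All eigenvalues are perturbative | Two further semiclassical regimes | The ordering (1) |
| Stieltjes property | Limits on the cut and at infinity | $\operatorname{Re}(E/\sqrt\beta)>0$ and Herglotz's theorem |

Lemma 2 adapts the comparison of Hadamard products in [DDT, Sh2] and the logarithmic derivative argument in [T]. There the two products are complex conjugates of each other, by PT symmetry. The new idea is to cut the real line at a point that depends on the eigenvalues under examination. This makes the symmetry unnecessary and uses only the monotonicity of $\operatorname{Im}V$, which served in [GM] to locate zeros of eigenfunctions.

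Lemma 1 is a standard rotation argument; compare [Sh1]. The route from a Herglotz property to Padé summability goes back to the quartic oscillator [LMSW].

The proof occupies Sections 2–4. Section 5, which it does not use, recovers the supplementary results of [GM].

## 2. Classical tools

Besides textbook complex analysis we use three classical results. All three are also taken as known in [GM].

**Perturbation theory** ([CGM]; see [K, Ch. VII] for the general theory). The operators $H(\beta)$, $\beta\in\Omega$, form an analytic family of type A with compact resolvent. As $\beta\downarrow0$ along the positive axis, $H(\beta)\to H(0)$ in the norm resolvent sense, and the eigenvalue that tends to $2n+1$ has the Rayleigh–Schrödinger series as its asymptotic expansion. Moreover $|e_{n,k}|\le A_nB_n^k\,k!$ for some constants $A_n,B_n$.

**The Stieltjes–Carleman theorem** [BG, Ch. 5]. Let $\mu$ be a positive measure on $[0,\infty)$ with infinite support and finite moments $m_k$, and suppose $\sum_{k\ge1} m_k^{-1/(2k)}=\infty$. Then $\mu$ is determined by its moments. The Padé approximants $[j/j]$ and $[j-1/j]$ of $\sum m_k(-\beta)^k$ exist, are unique and have exactly the indicated degrees. They converge to $\int(1+\beta t)^{-1}d\mu$ locally uniformly on $\Omega$.

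**Subdominant solutions** [Si, Theorem 6.1]. Consider
$$y''=(z^3+az^2+\lambda)\,y,\tag{2}$$
and put $\Phi(z)=\frac25z^{5/2}+\frac a3z^{3/2}-\frac{a^2}4z^{1/2}$. For each integer $j$ there is a solution $y_j(z;a,\lambda)$, entire in all three variables, such that
$$y_j\sim z^{-3/4}e^{-(-1)^j\Phi(z)},\qquad y_j'/y_j\sim-(-1)^jz^{3/2}\tag{3}$$
as $z\to\infty$ in closed subsectors of $|\arg z-2\pi j/5|<3\pi/5$. The asymptotics are locally uniform in $(a,\lambda)$, and powers are computed with this determination of $\arg z$. Sibuya's theorem gives $y_0$, and
$$y_j(z;a,\lambda)=e^{-3\pi ij/10}\,y_0(\omega^{-j}z;\omega^{-j}a,\omega^{-3j}\lambda),\qquad\omega=e^{2\pi i/5}.$$

We record two standard consequences of (3), with proofs.

**Growth in $\lambda$.** *For fixed $z$ and $a$, the functions $y_j$ and $y_j'$ have order at most $5/6$ in $\lambda$.*

It suffices to treat $j=0$. For large real $z$, put $p=y_0(\cdot\,;a,0)$, $r=y_0/p$ and $M(z)=\sup_{t\ge z}|r(t)|$. Then $(p^2r')'=\lambda p^2r$, with $r\to1$ and $p^2r'\to0$ at $+\infty$. By (3), $\int_z^\infty|p|^2\le Kz^{-3/2}|p(z)|^2$ for some constant $K$. Hence $|r'(z)|\le K|\lambda|z^{-3/2}M(z)$, and Gronwall's inequality gives $M(z)\le\exp(2K|\lambda|z^{-1/2})$.

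Thus $|y_0|+|y_0'|\le\exp O(|\lambda|^{5/6})$ at $z=|\lambda|^{1/3}$. In the disc $|z|\le|\lambda|^{1/3}$ the coefficient in (2) is $O(|\lambda|)$. So $|\lambda|^{1/2}|y_0|+|y_0'|$ grows along any segment of that disc by a factor at most $\exp O(|\lambda|^{1/2+1/3})$. This proves the claim.

**The eigenvalue condition.** In the sector $S_j=\{|\arg z-2\pi j/5|<\pi/5\}$, the solution $y_j$ decays exponentially and $y_{j\pm1}$ grow exponentially. In particular $y_0$ and $y_1$ are independent. Since $y_{-1}/y_1\to1$ on the positive axis,
$$y_1-y_{-1}=C(a,\lambda)\,y_0.\tag{4}$$
Here $C=\frac12W(y_1,y_{-1})$ is entire, where $W(f,g)=fg'-f'g$.

The substitution
$$z=i\beta^{1/10}x,\qquad a=\beta^{-2/5},\qquad\lambda=\beta^{-1/5}E\tag{5}$$
turns $-\psi''+V\psi=E\psi$ into (2). It maps the half-lines $\pm x>0$ into $S_{\pm1}$. Write $f_j(x,E)=y_j(z;a,\lambda)$. An eigenfunction must be a multiple of both $f_1$ and $f_{-1}$, so
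$$E\text{ is an eigenvalue}\iff C(a,\lambda)=0\iff f_1(\cdot,E)=f_{-1}(\cdot,E).\tag{6}$$

## 3. Two lemmas

Let $\Sigma=\{a:|\arg a|\le2\pi/5\}\cup\{0\}$. Under (5), $\Omega$ corresponds to the interior of $\Sigma$.

**Lemma 1.** *If $a\in\Sigma$ and $C(a,\lambda)=0$, then $\lambda\ne0$ and $|\arg\lambda|\le\pi/5$. For $\beta\in\Omega$, every eigenvalue $E$ of $H(\beta)$ satisfies*
$$\operatorname{Re}(E/\sqrt\beta)>0\qquad\text{and}\qquad|\arg E|<2\pi/5.$$

*Proof.* Let $|\varphi|<\pi/10$. Since $y_1=y_{-1}$, the function $u(s)=y_1(ie^{i\varphi}s)$ decays exponentially as $s\to\pm\infty$. It satisfies
$$-e^{-5i\varphi}u''+ae^{-i\varphi}s^2u+is^3u=e^{-3i\varphi}\lambda u.$$
Multiply by $\bar u$, integrate, and take real parts:
$$\operatorname{Re}(e^{-3i\varphi}\lambda)\,\|u\|^2=\cos(5\varphi)\,\|u'\|^2+\operatorname{Re}(ae^{-i\varphi})\,\|su\|^2>0.$$
As $\varphi$ is arbitrary, $|\arg\lambda|\le\pi/2-3\pi/10=\pi/5$. Hence $|\arg E|<2\pi/5$. The choice $\varphi=\frac1{10}\arg\beta$ shows that $E/\sqrt\beta=\beta^{-3/10}\lambda$ has positive real part. ∎

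**Lemma 2.** *Let $\beta\in\Omega$. Distinct eigenvalues of $H(\beta)$ have distinct real parts. The zeros of $C(a,\cdot)$ are simple, and the eigenvalues are algebraically simple.*

*Proof.* We may assume that $H(\beta)$ has an eigenvalue.

*Step 1: cutting the line.* Let $\tau\in\mathbb R$. The function $\operatorname{Im}V(x)=(\operatorname{Re}\sqrt\beta)\,x^3$ increases strictly from $-\infty$ to $+\infty$. Let $x_\tau$ be the point where it equals $\tau$, and put
$$D_\pm(E)=f_{\pm1}(x_\tau,E).$$
By (6), $D_+=D_-$ at every eigenvalue.

Suppose $D_\pm(\zeta)=0$. Multiply the equation for $f_{\pm1}(\cdot,\zeta)$ by $\overline{f_{\pm1}}$, integrate from $x_\tau$ to $\pm\infty$, and take imaginary parts:
$$\int_{x_\tau}^{\pm\infty}(\operatorname{Im}V-\operatorname{Im}\zeta)\,|f_{\pm1}|^2\,dx=0.$$
Therefore *the zeros of $D_+$ lie strictly above the line $\operatorname{Im}E=\tau$, and the zeros of $D_-$ lie strictly below it.* Both functions have order less than 1. For any $E_*$ on this line, Hadamard's theorem gives
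$$D_\pm(E)=D_\pm(E_*)\prod_{D_\pm(\zeta)=0}\frac{\zeta-E}{\zeta-E_*},\tag{7}$$
where zeros are repeated according to multiplicity.

The two products are not both empty. If they were, $D_+-D_-$ would be constant, and hence zero, since it vanishes at an eigenvalue. But $D_+-D_-=C(a,\lambda)\,y_0(z_\tau;a,\lambda)$ with $z_\tau=i\beta^{1/10}x_\tau$, and neither factor vanishes identically. Indeed, $C(a,0)\ne0$ by Lemma 1. For large $\lambda>0$, the coefficient in (2) has positive real part on the ray $z_\tau+[0,\infty)$, and integration by parts along that ray gives $\operatorname{Re}(y_0'\overline{y_0})(z_\tau)<0$.

*Step 2: distinct real parts.* Suppose that $E_*\pm i\delta$ are both eigenvalues, with $\delta>0$. Take $\tau=\operatorname{Im}E_*$. Since $D_+=D_-$ at both points,
$$\left|\frac{D_+(E_*+i\delta)}{D_+(E_*-i\delta)}\right|\cdot\left|\frac{D_-(E_*-i\delta)}{D_-(E_*+i\delta)}\right|=1.$$
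The denominators are nonzero by Step 1. Every zero of $D_+$ is closer to $E_*+i\delta$ than to $E_*-i\delta$, and the reverse holds for $D_-$. By (7), the left side is a nonempty product of factors less than 1. This is a contradiction.

*Step 3: simplicity.* Let $E$ be an eigenvalue and take $\tau=\operatorname{Im}E$. By (7),
$$\frac{D_+'(E)}{D_+(E)}-\frac{D_-'(E)}{D_-(E)}=\sum_{D_+(\zeta)=0}\frac1{E-\zeta}+\sum_{D_-(\zeta)=0}\frac1{\zeta-E}.$$
Every term on the right has positive imaginary part, and there is at least one term. Since $D_+(E)=D_-(E)$, we get $(D_+-D_-)'(E)\ne0$. By (4), $\partial_\lambda C(a,\lambda)\ne0$.

The eigenspace is spanned by $\psi=f_1(\cdot,E)$, so it remains to exclude a solution $\chi\in L^2$ of $(H(\beta)-E)\chi=\psi$. For such a $\chi$, each function $\chi-\partial_Ef_{\pm1}$ solves the homogeneous equation. It is square integrable near $\pm\infty$, by (3) and Cauchy's estimate in $E$, so it is a multiple of $\psi$. Subtracting, we find that
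$$\partial_E(f_1-f_{-1})=\beta^{-1/5}(\partial_\lambda C)\,f_0$$
is a multiple of $f_1$. This is impossible, since $f_0$ and $f_1$ are independent. ∎

## 4. Proof of the Theorem

### Part (a)

For $M>0$, let $T_M$ be the closed triangle with vertex $-1$ defined by $|\arg(E+1)|\le2\pi/5$ and $\operatorname{Re}E\le M$. By Lemma 1, for every $\beta$ it contains all eigenvalues with $\operatorname{Re}E\le M$. There are finitely many of these, as the resolvent is compact. By Lemma 2 we can therefore list the whole spectrum as $E_0(\beta),E_1(\beta),\dots$, with strictly increasing real parts. Let $U_n$ be the set of $\beta\in\Omega$ for which the list has at least $n+1$ terms.

Let $\beta_0\in U_n$ or $\beta_0=0$. Choose $M>\operatorname{Re}E_n(\beta_0)$ smaller than the real part of every later eigenvalue. Let $\beta$ be close to $\beta_0$, with $\beta>0$ if $\beta_0=0$. By norm resolvent continuity, $T_M$ contains exactly $n+1$ eigenvalues of $H(\beta)$, one near each of $E_0(\beta_0),\dots,E_n(\beta_0)$. Their real parts are in the same order, so they are $E_0(\beta),\dots,E_n(\beta)$.

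Thus $U_n$ is open and contains all small $\beta>0$, and $E_n(\beta)\to2n+1$ as $\beta\downarrow0$. Also $E_n$ is holomorphic on $U_n$, being a continuous simple eigenvalue of an analytic family.

We now show that $U_n=\Omega$. Suppose that $\beta_m\in U_n$ tends to $\beta_*\in\Omega$ and that $E_n(\beta_m)$ stays bounded. Then $E_0(\beta_m),\dots,E_n(\beta_m)$ lie inside a fixed $T_M$, whose boundary we may take disjoint from the spectrum of $H(\beta_*)$. The Riesz projections for $T_M$ converge in norm, so that of $H(\beta_*)$ has rank at least $n+1$. By simplicity, $\beta_*\in U_n$.

Consequently the function equal to $1/E_n$ on $U_n$ and to $0$ elsewhere is continuous on $\Omega$. Radó's theorem [Ru, Theorem 12.14] says that a continuous function that is holomorphic off its zero set is holomorphic. So the real part of our function is harmonic on $\Omega$. It is nonnegative and not identically zero, by Lemma 1. By the minimum principle it never vanishes, so $U_n=\Omega$.

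Finally, $\psi(x)\mapsto\overline{\psi(-x)}$ intertwines $H(\beta)$ and $H(\bar\beta)$. Conjugation preserves the order (1), so $E_n(\bar\beta)=\overline{E_n(\beta)}$. In particular $E_n$ is real for $\beta>0$.

### Parts (b) and (c)

By Lemma 1, $h(g)=E_n(g^2)/g$ has positive real part on the half-plane $\operatorname{Re}g>0$. Herglotz's theorem gives $c\ge0$, $d\in\mathbb R$ and a finite positive measure $\nu$ on $\mathbb R$ such that
$$h(g)=cg+id+\int\frac{1-isg}{g-is}\,d\nu(s).$$
Average this with the corresponding formula for $\overline{h(\bar g)}=h(g)$, and multiply by $g=\sqrt\beta$:
$$E_n(\beta)=c\beta+\int\frac{(1+s^2)\,\beta}{\beta+s^2}\,d\nu(s).$$
For $0<\beta\le1$ the integrand is at most 1. Letting $\beta\downarrow0$ gives $\nu(\{0\})=2n+1$. Hence
$$F_n(\beta)=c+\int_{s\ne0}\frac{1+s^{-2}}{1+\beta s^{-2}}\,d\nu(s)=\int_{[0,\infty)}\frac{d\mu_n(t)}{1+\beta t},$$
where $\mu_n$ is $c\,\delta_0$ plus the image of $(1+s^{-2})\,d\nu|_{s\ne0}$ under $t=s^{-2}$.

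Put $m_k=(-1)^ke_{n,k+1}$, and suppose inductively that $\int t^kd\mu_n=m_k$ for $k<N$. For $\beta>0$,
$$\int\frac{t^N\,d\mu_n(t)}{1+\beta t}=(-\beta)^{-N}\Big(F_n(\beta)-\sum_{k<N}m_k(-\beta)^k\Big).$$
As $\beta\downarrow0$, the right side tends to $m_N$ by the asymptotic expansion. Monotone convergence gives $\int t^Nd\mu_n=m_N$. The bound $m_k\le A_nB_n^{k+1}(k+1)!$ implies Carleman's condition.

If $\mu_n$ had finite support, $E_n$ would be rational. A rational function with positive real part on the dense set $\Omega$ is constant. Letting $\beta\to+\infty$ in $C(\beta^{-2/5},\beta^{-1/5}E_n)=0$ would then give $C(0,0)=0$, contrary to Lemma 1. So the support is infinite, and the Stieltjes–Carleman theorem completes the proof of (b) and (c). ∎

## 5. Complements

Grecchi and Martinez also describe the density of $\mu_n$ (their Theorem 2.2) and count the nodes of the eigenfunctions. We derive these results by the same method, except for a tunnelling estimate that they also quote from the literature.

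### The density

Here we use one more classical fact: $C(a,\cdot)$ has infinitely many zeros for every $a\in\mathbb C$ [Si, Theorem 29.1].

**Proposition 3.** *The function $\lambda_n(a)=a^{1/2}E_n(a^{-5/2})$ extends holomorphically to a neighbourhood of each point of $\Sigma$, including $0$. Moreover $d\mu_n=\rho_n(t)\,dt$, where $\rho_n$ is positive and real-analytic on $(0,\infty)$, and*
$$\lim_{t\downarrow0}t^{1/5}\rho_n(t)=\pi^{-1}\sin(\pi/5)\,\lambda_n(0)>0.$$

*Proof.* We first show that the zeros of $C(a,\cdot)$ are simple for $a\in\partial\Sigma$. For $a=0$, the proof of Lemma 2 applies to $V=ix^3$, with $z=ix$ and $\lambda=E$. By conjugation it remains to treat $\beta=be^{i\pi}$ in (5), with $b>0$.

Now $V=x^2-\sqrt b\,x^3$ is real, so every solution satisfies
$$(\operatorname{Im}f'\bar f)'=-(\operatorname{Im}E)\,|f|^2.$$
The solution $f_{-1}$ still decays at $-\infty$. The half-line $x>0$ is the ray $\arg z=3\pi/5$, on which $\Phi$ is purely imaginary. By (3), as $x\to+\infty$,
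$$|f_j|\sim|z|^{-3/4},\qquad f_j'/f_j\sim(-1)^j\,i\,b^{1/4}x^{3/2}\qquad(j=1,2).\tag{8}$$
So $\operatorname{Im}f'\bar f$ has a negative limit for $f_1$ and a positive limit for $f_2$. It follows that the zeros of $C$ have $\operatorname{Im}E>0$, and that the zeros of $D(E):=W(y_{-1},y_2)$ have $\operatorname{Im}E<0$.

Let $E$ correspond to a zero of $C$. Then $\overline{f_1(x,E)}$ solves the equation with energy $\bar E$ and decays at $-\infty$. By (8), its Wronskian with $f_2(x,\bar E)$ vanishes. Thus $D$ has at least one zero, namely $\bar E$. As $D$ has order less than 1, Hadamard's theorem gives $\operatorname{Im}(D'(E)/D(E))<0$. On the other hand, (3) and (4) give $D=-2-C\cdot W(y_0,y_2)$. Hence the zero of $C$ is simple.

Now fix $a_0\in\partial\Sigma$. By Hurwitz's theorem there is an $R$ such that $C(a,\cdot)$ has at least $n+1$ zeros in $|\lambda|<R$ for all $a$ near $a_0$. For such $a$ in the interior of $\Sigma$, (1) and Lemma 1 give $|\lambda_n(a)|\le R/\cos(2\pi/5)$. For $a$ in a small disc $B$ about $a_0$, all zeros obeying this bound lie on finitely many disjoint holomorphic branches, by simplicity at $a_0$. Since $B\cap\operatorname{int}\Sigma$ is connected, $\lambda_n$ is one of these branches. This proves the extension. The number $\lambda_n(0)$ is real, and it is positive by Lemma 1.

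In particular $F_n(\beta)\to0$ as $\beta\to+\infty$, so $\mu_n(\{0\})=0$. Apply Stieltjes inversion to $E_n(\beta)-E_n(0)=\int(t-w)^{-1}d\mu_n(t)$, where $w=-1/\beta$. This gives the density
$$\rho_n(t)=\frac1\pi\operatorname{Im}E_n(-1/t+i0)=\frac{t^{-1/5}}\pi\operatorname{Im}\Big(e^{i\pi/5}\lambda_n\big(e^{-2\pi i/5}t^{2/5}\big)\Big).$$
It is positive because $\operatorname{Im}E>0$ on the upper side of the cut. The last expression gives analyticity and the limit. ∎

What remains of [GM, Theorem 2.2] is the estimate $\ln\rho_n(t)=-\frac8{15}t+O(\ln t)$ as $t\to\infty$, and its consequence, through the moments, that $B_n$ can be taken arbitrarily close to $15/8$. Given the formula for $\rho_n$, the estimate follows from the tunnelling asymptotics
$$\operatorname{Im}E_n(-b+i0)\sim p_nb^{-q_n}e^{-8/(15b)}\qquad(b\downarrow0),$$
with constants $p_n,q_n>0$. Grecchi and Martinez take this from the theory of Helffer and Sjöstrand [HS], and we do not reprove it.

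### The nodes

**Proposition 4.** *For $\beta\in\Omega$, the eigenfunction of $E_n(\beta)$ has exactly $n$ zeros in $\operatorname{Im}x<0$.*

*Proof.* There is no real zero, because $D_+$ and $D_-$ have no common zero for any $\tau$. By (3) and (6), there is no large zero in $\operatorname{Im}x\le0$, locally uniformly in $\beta$. So the number $N_n$ of zeros is independent of $\beta$. Take $\beta>0$, so that the half-plane becomes $\operatorname{Re}z>0$.

Let $a\ge0$ and $\lambda\in\mathbb R$. Then $y_{-1}(\bar z)=\overline{y_1(z)}$. By Step 1 of Lemma 2, $y_1$ has no zero on the ray $i[0,\infty)$. On this ray choose the continuous branch of $\arg y_1$ that equals $\operatorname{Im}\Phi-\frac34\arg z+o(1)$ at infinity. Let $\Theta(a,\lambda)$ be its value at $z=0$. The function $\Theta$ is continuous, and by (7) with $\tau=0$ it is strictly increasing in $\lambda$. The argument principle on large half-discs gives $\Theta(a,\lambda_n(a))=\pi N_n$.

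For $\lambda\ge0$, integration by parts on $[0,\infty)$ shows that $y_0(0)\ne0$. Hence, by (4), $C(a,\lambda)=0$ exactly when $\Theta(a,\lambda)\in\pi\mathbb Z$. It therefore suffices to show that $-\pi<\Theta(a,0)<0$. Since $C(a,0)\ne0$ for all $a\ge0$, we may take $a=0$.

For $a=\lambda=0$, the equation on the ray $z=re^{i\varphi}$ is $u''=e^{5i\varphi}r^3u$. For $2\pi/5\le\varphi\le\pi/2$ we have $\cos5\varphi\ge0$, so integration by parts shows that $y_1$ has no zero in this sector. On the ray $\varphi=2\pi/5$ its argument is constantly $-3\pi/10$. Hence $\Theta(0,0)=-3\pi/10$. ∎
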